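# The complete minimax frontier of two-state nonparametric hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax risks for the transition matrix and the emission densities of a two-state nonparametric hidden Markov model, for every sample size and arbitrarily close to the i.i.d. boundary. The bounds match without logarithmic factors and need no spectral gap. They extend the rates of Abraham, Gassiat and Naulet, which change form near the boundary. There the densities remain learnable even when they are not separated, while the transition matrix acquires learning thresholds that depend on both smoothnesses. We also answer the main open question of those authors. One estimator, with no tuning parameter, attains all the optimal rates once the two densities can be estimated more accurately than the distance between them. Without such a restriction, exact adaptation is impossible.

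## 1 Introduction

### 1.1 Context and aim

A nonparametric hidden Markov model (HMM) is identifiable only because its observations are dependent, so learning must deteriorate as they approach independence. Abraham, Gassiat and Naulet [3] quantified this for two hidden states. They also discovered that the rougher emission density can borrow strength from the smoother one.

Their result leaves three gaps. The bounds match only when the distance to independence is not too small; for the rougher density, their corollary takes it to be $n^{-o(1)}$. The hidden chain must have a spectral gap. Finally, an oracle must choose between two estimators of each density, and they single out its removal as the main open problem. Our aim is to close these gaps.

### 1.2 Contributions

Let $(X_t)$ be a stationary Markov chain on $\{0,1\}$ with transition matrix $Q=\begin{pmatrix}1-p&p\\ q&1-q\end{pmatrix}$. Given the chain, the observations $Y_1,\dots,Y_n\in[0,1]$ are independent with densities $f_{X_t}$. Fix $s_0,s_1>0$ and $R,L>1$, and write $\|\cdot\|$ for the $L^2$ norm. For $\delta,\epsilon,\zeta\in(0,1]$ consider
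$$\Theta(\delta,\epsilon,\zeta)=\{p,q\ge\delta,\ |1-p-q|\ge\epsilon,\ \|f_0-f_1\|\ge\zeta,\ \|f_i\|_{B^{s_i}_{2,\infty}}\le R,\ \|f_i\|_\infty\le L\}.$$
This is the class of [3] without the spectral gap condition. With $\varsigma$ ranging over permutations of the labels, the minimax risks are
$$\mathcal R_Q=\inf\sup_\Theta E\min_\varsigma\|\hat Q^\varsigma-Q\|^2,\qquad \mathcal R_i=\inf\sup_\Theta E\min_{k=0,1}\|\hat f_k-f_i\|^2,$$
$$\mathcal R_{01}=\inf\sup_\Theta E\min_\varsigma\sum_i\|\hat f_{\varsigma(i)}-f_i\|^2 .$$
The loss in $\mathcal R_i$ is taken from [3]. Constants $c,C$, and those implicit in $\asymp$, depend only on $s_0,s_1,R,L$ and the wavelet basis.

**The rates for the densities.** Put
$$\tilde\zeta=\zeta\min(1,n\zeta^{2+1/s_1})^{1/2},\qquad D(r)=\min\{r^{-1/s_0},(\delta r)^{-1/s_1}\}.$$
Let $r_0(n)$ be the least $r\le1$ satisfying the following conditions, or $1$ if there is none:
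$$n\delta^2r^2\ge r^{-1/s_0},\tag{D1}$$
$$n\delta^2\epsilon^2r^2(r\vee\tilde\zeta)^2\ge D(r),\tag{D2}$$
$$n\delta^2\epsilon^2r^2\max\{\epsilon^2r^4,\ \min(\epsilon^2\zeta^4,\tilde\zeta^2)\}\ge1.\tag{D3}$$
Explicitly, $r_0^2=\min\{1,\max(\rho_1,\rho_2,\rho_3)\}$, where $\rho_1=(n\delta^2)^{-2s_0/(2s_0+1)}$ and
$$\rho_2=\min\Big\{(n\delta^2\epsilon^2\tilde\zeta^2)^{-\frac{2s_0}{2s_0+1}},\ (n\delta^2\epsilon^2)^{-\frac{2s_0}{4s_0+1}},\ \delta^{-2}(n\epsilon^2\tilde\zeta^2)^{-\frac{2s_1}{2s_1+1}},\ \delta^{-2}(n\epsilon^2/\delta^2)^{-\frac{2s_1}{4s_1+1}}\Big\},$$
$$\rho_3=\min\Big\{(n\delta^2\epsilon^4)^{-1/3},\ \frac1{n\delta^2\epsilon^4\zeta^4}\vee\frac1{n\delta^2\epsilon^2\tilde\zeta^2}\Big\}.$$
Define $r_1(n)$ by exchanging $s_0$ and $s_1$.

**The rate for the transition matrix.** Let $\underline s=s_0\wedge s_1$, $\bar s=s_0\vee s_1$, $\delta_r=\delta\vee r$ and $\epsilon_r=\epsilon\vee r$. For $x,y\in[0,1]$ put
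$$\mathsf D(x)=\min\{\zeta^{-1/\underline s},(x\zeta)^{-1/\bar s}\},\qquad \zeta_{x,y}=\zeta\min\{1,nx^2\zeta^2/\mathsf D(y)\}^{1/2}.$$
Let $r_Q(n)$ be the least $r\le1/6$ satisfying the following conditions, or $1/6$ if there is none:
$$\text{(Q1) } n\delta^2\epsilon_r^2\zeta^4\ge\mathsf D(\delta),\qquad \text{(Q2) } nr^2\delta^2\epsilon_r^2\zeta_{\delta,0}^4\ge1,$$
$$\text{(Q3) } n\delta_r^2\epsilon^2\zeta^4\ge\mathsf D(\delta_r),\qquad \text{(Q4) } nr^2\epsilon^4\zeta_{\delta_r,0}^4\ge1,\qquad \text{(Q5) } nr^2\epsilon^4\zeta_{\delta_r,r}^6\ge1.$$
The first two conditions govern the second eigenvalue of $Q$, and the other three govern its invariant law. Finally, let
$$n_*=\max\Big\{\frac1{\delta^2\epsilon^4\zeta^6},\ \frac{\mathsf D(0)}{\delta^2\zeta^2},\ \frac{\mathsf D(\delta)}{\delta^2\epsilon^2\zeta^4}\Big\}.$$
We have $n\ge n_*$ exactly when (D1)–(D3) hold at $r=\zeta$ for both densities.

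**Theorem 1.** *There is a constant $\zeta_0>0$ such that, for all $n\ge1$, $\delta\le1/6$, $\epsilon\le1/2$ and $\zeta\le\zeta_0$,*
$$\mathcal R_i\asymp r_i(n)^2,\qquad \mathcal R_{01}\asymp r_0(n)^2+r_1(n)^2,\qquad c\,r_Q(Cn)^2\le\mathcal R_Q\le C\,r_Q(cn)^2 .$$
*If $n\ge Cn_*$, all these rates are attained by one estimator that depends only on the data and the wavelet basis.*

The constants inside $r_Q$ appear because $r_Q$ can jump as a function of $n$. The theorem determines the sample size needed for each accuracy up to a constant factor. Three special cases illustrate it.

1. For $n\ge n_*$ we have $r_Q^2\asymp\max(\delta,\epsilon\zeta)^2/(n\delta^2\epsilon^4\zeta^6)$ and
$$r_0^2\asymp\frac1{n\delta^2\epsilon^4\zeta^4}+(n\delta^2)^{-\frac{2s_0}{2s_0+1}}+\min\Big\{(n\delta^2\epsilon^2\zeta^2)^{-\frac{2s_0}{2s_0+1}},\ \delta^{-2}(n\epsilon^2\zeta^2)^{-\frac{2s_1}{2s_1+1}}\Big\}.$$
The upper bounds of [3] are informative only if $n\delta^2\epsilon^4\zeta^6\gtrsim1$ and $n\delta^2\epsilon^2\zeta^4\gtrsim\mathsf D(0)$, which imply $n\gtrsim n_*$. The last term above occurs in one of their upper bounds but had no matching lower bound.

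2. For fixed $\delta,\epsilon$ and $\zeta\downarrow0$, the densities remain learnable, with
$$\mathcal R_i\asymp n^{-1/3}+n^{-2\bar s/(4\bar s+1)}+n^{-2s_i/(2s_i+1)}.$$

3. For fixed $\delta,\epsilon$ and $\zeta=n^{-a}$, the matrix $Q$ is consistently estimable if $a\chi<1$ and is not if $a\chi>1$, where
$$\chi=\max\{6,\ 4+1/\bar s,\ (8+2/\underline s)/3\}.$$
So the parametric rate for $Q$ fails near the boundary when $\bar s<1/2$ or $\underline s<1/5$.

### 1.3 Related work

Nonparametric identifiability is due to [4, 9]. Adaptive estimation at a fixed distance from independence is treated in [8, 15]. Explicit dependence on that distance was obtained in [2] for finite alphabets, when $n\delta^2\epsilon^4\zeta^6\ge1$, and in [3] for densities. We take from [3] the moment inversion, the use of a separating function, and the identity behind borrowing strength.

Other separation-dependent results that we know of concern Gaussian or sub-Gaussian location models [13, 14, 16, 18]. The term $n^{-1/3}$ above is familiar from parametric two-component mixtures [11].

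Our lower bounds adapt the information-percolation method [1, 17], specifically the channel comparison of Polyanskiy and Wu [17]. They also use the classical second moment method [12]. Our estimators use penalised projection [7] and weighted empirical measures, as in mixtures with varying weights (see [6]). One step treats high frequencies much as anchor words are treated in topic models [5].

### 1.4 Organisation of the paper

Section 2 states the lower bounds and Section 3 constructs the estimators. Together, Theorems 2, 4, 5 and 6 give Theorem 1. Section 4 lists what remains open, and the appendices contain the proofs.

Throughout, we write
$$\gamma=p+q,\quad\lambda=1-\gamma,\quad\pi_0=q/\gamma,\quad\pi_1=p/\gamma,\quad\pi_*=\pi_0\wedge\pi_1,\quad v=\pi_0\pi_1,\quad\phi=\pi_1-\pi_0,$$
$$\psi=\pi_0f_0+\pi_1f_1,\qquad d=f_0-f_1,\qquad z=\|d\|,\qquad\xi_t=\mathbf 1\{X_t=0\}-\pi_0 .$$
Thus $f_{X_t}=\psi+\xi_td$. On $\Theta$ we have $\pi_*\ge\delta/2$, $\gamma v\ge\delta/2$, $\gamma v^2\ge\delta^2/8$ and $z\le\sqrt{2L}$.

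Condition backwards in time, using $E[\xi_{t+1}\mid X_t]=\lambda\xi_t$ and $\xi_t^2=v+\phi\xi_t$. This gives
$$E\prod_{t\in A}\xi_t=\sum\prod_B v\,\phi^{|B|-2}\lambda^{\max B-\min B},\tag{1}$$
where the sum is over partitions of $A$ into *runs* $B$ of at least two successive elements of $A$.

As in [3], Besov norms are defined by the coefficients in a boundary-corrected wavelet basis with initial level $J$ [10, §4.3.5]. For $D\ge1$, let $V_D$ be the smallest multiresolution space of dimension at least $D$, and let $P_D$ project on it. Then $\|f_i-P_Df_i\|\le CD^{-s_i}$. For $m\ge J$, the squares of the basis functions of $V_{2^m}$ sum to at most $C_\Psi2^m$, where $C_\Psi$ depends only on the basis. For a subspace $W$, we write $P_W$ for the projection and $z_W=\|P_Wd\|$.

## 2 Lower bounds

**Theorem 2.** *Under the assumptions of Theorem 1, $\mathcal R_i\ge c\,r_i(n)^2$ and $\mathcal R_Q\ge c\,r_Q(Cn)^2$.*

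Every chain in the proof has $0\le\lambda\le0.55$. Theorem 1 therefore also holds on the smaller class of [3], for any imposed spectral gap $\gamma^*\le0.45$.

The new terms come from placing the separation $\zeta$ in a random high-frequency direction, which the marginal law of the data reveals only in part. We must then compare mixtures of HMMs with one another. Lemma 7 reduces this comparison to counting collisions in a sparse random hypergraph.

The next result shows that the adaptive part of Theorem 1 cannot hold without a restriction.

**Proposition 3.** *Use the loss defining $\mathcal R_{01}$. Suppose an estimator has risk $O(n^{-a})$, for some $a>0$, uniformly on $\bigcup_{\zeta>0}\Theta(1/6,1/2,\zeta)$. Then for $\delta_n=c_a\sqrt{(\log n)/n}$, with $c_a>0$ small, its maximum risk on $\Theta(\delta_n,1/2,\zeta_0)$ stays bounded away from zero.*

By Theorem 1, an estimator that was rate optimal on every class would satisfy the hypothesis and violate the conclusion.

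## 3 Upper bounds

The results of this section hold for all $\delta,\epsilon,\zeta\in(0,1]$ and any initial law of the chain.

### 3.1 The estimation procedure

Cut the sample into at most six consecutive batches, each made of the same number of consecutive triples $(Y_{t,1},Y_{t,2},Y_{t,3})$. In this section and Appendix B, $n$ denotes that number. This changes only constants, since $r_i(cn)\le Cr_i(n)$. Put $\sigma=n^{-1/2}$ and $\eta=\sigma/\delta$.

For a test function $h$ with $\|h\|\le1$, a batch provides the following statistics:

- $\hat\psi(g)$, the average of $g(Y_{t,2})$;
- $\hat G(g)$, the sample covariance of $h(Y_{t,1})$ and $g(Y_{t,2})$, and $\hat m_1=\hat G(h)$;
- $\hat m_2$, the sample covariance of $h(Y_{t,1})$ and $h(Y_{t,3})$;
- $\hat m_3$, the average product of the three $h(Y_{t,k})$, each centred at its sample mean.

All averages use the divisor $n$. We write $P_W\hat\psi$ and $P_W\hat G$ for the elements of $W$ representing these linear functionals. With $w=\langle d,h\rangle$, formula (1) gives the stationary population values
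$$G=v\lambda wd,\qquad m_1=v\lambda w^2,\qquad m_2=v\lambda^2w^2,\qquad m_3=v\lambda^2\phi w^3.$$
Let $u=(m_3^2+4m_1^2m_2)^{1/2}=m_2|w|$. If $w\ne0$, then $f_i=\psi+t_iG$ with $t_0=\pi_1w/m_1$ and $t_1=-\pi_0w/m_1$. Moreover,
$$\lambda=\frac{m_2}{m_1},\qquad\pi_*=\frac{2m_1^2m_2}{u(u+|m_3|)},\qquad\{t_0,t_1\}=\Big\{\frac{m_3\pm u}{2m_1m_2}\Big\}.\tag{2}$$
Substituting $(\hat m_1,\hat m_2\vee0,\hat m_3)$ defines $\hat u$, $\tilde\pi$ and $\hat t_\pm$. Let $\tilde\lambda$ be $\hat m_2/\hat m_1$ clipped to $[-1,1]$. An estimate with a zero denominator is set to zero.

Estimates $\hat\lambda$ and $\hat\pi$ of $\lambda$ and $\pi_*$ give $\hat p=(1-\hat\lambda)\hat\pi$ and $\hat q=(1-\hat\lambda)(1-\hat\pi)$. Then
$$\min_\varsigma\|\hat Q^\varsigma-Q\|\le C(|\hat\lambda-\lambda|+\gamma|\hat\pi-\pi_*|).\tag{3}$$

### 3.2 Estimation of a separating function

We use two kinds of test function.

*Search functions.* Let $\dim W\le\bar D$. Take a $1/2$-net of the unit sphere of $W$ with at most $5^{\bar D}$ points, and clip its elements at $\pm(n/\bar D)^{1/4}$. Let $h(W,\bar D)$ maximise $|\hat m_1|$ among the clipped functions.

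*Marginal functions.* For a frequency band $\Pi=P_{D'}-P_{D''}$, with $D'\ge D''$, put $\nu=\|\Pi\hat\psi\|$ and $g=\Pi\hat\psi/\nu$. If $f_0$ is negligible on the band, then $\Pi\psi\approx-\pi_1\Pi d$. So $g$ is correlated with $d$, even when $d$ cannot be estimated. The relation $\langle f_0,g\rangle\approx0$ can also replace the third moment in the inversion.

### 3.3 The adaptive estimator

The oracle becomes unnecessary once the empirical marginal is added to the approximation spaces as a basis vector. The cost of the inverse problem is then paid on a few extra coefficients only.

1. From batches 1 and 2, form the nested spaces
$$W_m=V_{2^m}+\operatorname{span}\{P_{2^M}\hat\psi^{(1)},\,P_{2^M}\hat\psi^{(2)}:J\le M\le m^2\},\qquad m\ge J.$$
They satisfy $\dim W_m\le4\cdot2^m$.
2. On batch 3, compute $h_m=h(W_m,4\cdot2^m)$ for $2^m\le n$.
3. On batch 4, select the $h_m$ maximising $|\hat m_1|-m^2\sigma$. Clip it at $\pm n^{1/6}$ to obtain $h$.
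4. On batch 5, compute $\hat t_\pm$ and $T=\sqrt n|\hat m_2|$. Set $\hat\lambda=\tilde\lambda$ and $\hat\pi=\tilde\pi\mathbf 1\{\hat u\ge\sigma\}$.
5. On batch 6, for each sign, write $\tilde f=\hat\psi+\hat t_\pm\hat G$ as $\tilde f(g)=\sum_t\omega_tg(Y_{t,2})$, and put $\kappa=\sum_t\omega_t^2$. Among $m=J$ and the $m$ with $2^m\kappa\le1$, maximise $\|P_{W_m}\tilde f\|^2-16C_\Psi2^m\kappa$. Project the selected $P_{W_m}\tilde f$ on the centred $L^2$ ball of radius $T$ to obtain $\hat f_\pm$.

**Theorem 4.** *Let $n\ge Kn_*$ with $K$ a large enough constant. Uniformly on $\Theta$, there is a random bijection $\varsigma:\{0,1\}\to\{+,-\}$ such that $E\|\hat f_{\varsigma(i)}-f_i\|^2\le Cr_i(n)^2$ for both $i$. Moreover,*
$$E\min_\varsigma\|\hat Q^\varsigma-Q\|^2\le\frac C{n\epsilon^4\zeta^6}+\frac C{n\delta^2\epsilon^2\zeta^4}.$$

The estimators in the next two subsections cover every $n$ and depend on the class. The constant $C_1$ is that of Lemma 11, $C_2$ is a large constant, and $K$ is chosen large after both.

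### 3.4 Parametric part

Assume by symmetry that $s_0\ge s_1$, and let $r=r_Q(n/K)$. On batch 1, let $h_x$ be the search function of $V_{C_2\mathsf D(x)}$, with $\bar D$ its dimension. For $x\ge y$, let $g_{x,y}$ be the marginal function of $\Pi_{x,y}=P_{C_2\mathsf D(y)}-P_{C_2\mathsf D(x)}$. The remaining statistics come from batch 2.

Let $\hat\lambda$ be the value of $\tilde\lambda$ for the first of $h_\delta,g_{\delta,0}$ with $|\hat m_1|\ge\sigma/r$. If neither qualifies, let $\hat\lambda=0$.

For $\pi_*$ we form three pairs $(\tilde\pi,\hat\kappa)$, each consisting of an estimate and a cap. For $h_{\delta_r}$ and $g_{\delta_r,r}$, take $\tilde\pi$ from Section 3.1 and $\hat\kappa=(r/\sigma)(1\wedge\hat u)$. For $g=g_{r,0}$, put $\hat\mu=\hat\psi(g)$ and $\hat M=\min(|\hat m_1|,|\hat m_2|,|\hat\mu|)$, and take
$$\hat o=\frac{\hat m_1^2}{|\hat m_2|\hat\mu^2},\qquad\tilde\pi=\frac{\hat o\wedge1}{1+\hat o},\qquad\hat\kappa=\min\Big\{\frac{r\hat M}\sigma,\ \frac{10\sqrt{\nu|\hat\mu|}}\zeta\Big\}.$$
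Let $\hat\pi$ be the largest of the three values $\tilde\pi\wedge\hat\kappa$.

**Theorem 5.** *For every $n$, $\sup_\Theta E\min_\varsigma\|\hat Q^\varsigma-Q\|^2\le Cr_Q(n/K)^2$.*

### 3.5 Nonparametric part

Let $r=Kr_0(n)$. If $r>1$, output the uniform density twice. Otherwise let $D=D(r)$ and $D_0=r^{-1/s_0}$, and use batch 1 to define
$$W=V_D+\mathbb R\,P_{D_0}\hat\psi\quad\text{if }s_0\le s_1,\qquad W=V_D+\mathbb R\,g\quad\text{if }s_0>s_1 .$$
Here $g$ is the marginal function of $\Pi=P_{D'}-P_D$, with $D'=D\vee C_2\zeta^{-1/s_1}$.

Let $\bar D=\dim V_D+1$, and compute $h=h(W,\bar D)$ on batch 2. On batch 3, compute $\hat t_\pm$, the event
$$\mathcal F=\{\hat m_2\ge\sigma/r,\ n\hat m_1^2\ge4C_1\bar D\},$$
and, if $s_0>s_1$, the ratio $\hat t_a=-\hat\psi(g)/\hat G(g)$. On batch 4, let $F(t)$ be $P_W(\hat\psi+t\hat G)$ projected on the centred ball of radius $\sqrt L$.

On $\mathcal F$, output $(F(\hat t_+),F(\hat t_-))$. Off $\mathcal F$, output $(F(0),F(0))$ if $s_0\le s_1$, and $(F(0),F(\hat t_a))$ if $s_0>s_1$.

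**Theorem 6.** *For every $n$, this estimator shows that $\mathcal R_0\le Cr_0(n)^2$. If $s_0\le s_1$, it also shows that $\mathcal R_{01}\le Cr_0(n)^2$.*

## 4 Conclusion and open questions

Theorem 1 gives the dependence of the minimax risks on $n,\delta,\epsilon,\zeta$ all the way to the i.i.d. boundary, and Theorem 4 removes the oracle and the tuning constants.

Several questions remain. Our search over a net takes time exponential in the dimension, whereas the estimator of [3] runs in polynomial time. For $n<Cn_*$, our bound for the smoother density concerns the better of two outputs, and we have not shown that one pair attains both individual rates there. We have not tracked the dependence on $R$ and $L$, or considered more than two states.

## Appendix A. Proofs for the lower bounds

### A.1 A family of submodels

For $D\ge1$, each half of $[0,1]$ contains between $100D$ and $CD$ disjoint intervals of equal length, each supporting an interior wavelet of one common level. We choose their total length to be at least $c$. Call the intervals *cells* and the collection a *family of order $D$*. Normalise the wavelets to functions $\varphi_k$ with $\|\varphi_k\|_\infty=1$. Then $\int\varphi_k=0$ and $\|\varphi_k\|^2\asymp1/D$.

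We use a *visible* family on the left half and a *masked* family on the right half, and either may be absent. Each family has two coefficients $(a,b)$. For signs $\omega_k$, set
$$f_0=1+\sum_k(a+\pi_1b)\omega_k\varphi_k,\qquad f_1=1+\sum_k(a-\pi_0b)\omega_k\varphi_k .$$
This parameter lies in $\Theta$ if $\lambda\ge\epsilon$, $(1-\lambda)\pi_*\ge\delta$, some family has $b\ge C\zeta$, and the coefficient of $f_i$ on each family of order $D$ is at most $cD^{-s_i}$ in modulus. All constructions below meet these conditions when $\zeta_0$ is small.

A variable $U$, uniform on a finite set $\mathcal U$ with at least two elements, determines $\pi_0$, $\lambda\in[0,0.55]$, the coefficients and the visible signs. The masked signs, collectively $\omega$, are uniform and independent of one another and of $U$.

We pass to a more informative experiment in two steps.

First, reveal the cell $K_t$ containing $Y_t$, if there is one. The $K_t$ are i.i.d. and independent of $(U,\omega,X)$. Reveal also a sign $S_t$ with conditional mean $\omega_{K_t}(a+b\xi_t)$, or with mean zero outside the cells. Then $Y_t$ can be simulated from the density proportional to $1+S_t\varphi_{K_t}$ on its cell, or uniformly outside the cells.

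Second, generate the chain by restarting it from its invariant law with probability $1/4$ at each step, and otherwise using the transition with eigenvalue $\lambda^\circ=4\lambda/3$. Reveal the restarts, and observe $n$ complete blocks between restarts. Given $(U,\omega)$ the blocks are i.i.d., and their length $\ell$ is geometric with parameter $1/4$.

Suppose $|a+b\xi_t|\le\alpha\le1/8$ always. Given its length and cells, the signs of a block have density
$$1+\sum_{A\ne\emptyset}c_A(U)\,\omega_A\prod_{t\in A}S_t\ \ge\ (1-\alpha)^\ell\tag{4}$$
with respect to the uniform law. Here $\omega_A$ is the product of $\omega_{K_t}$ over the masked times in $A$. Up to visible signs, $c_A=E\prod_{t\in A}(a+b\xi_t)$, with $a=b=0$ outside the cells.

By (1), $c_A$ is a sum of at most $3^{|A|}$ products of coefficients $a$ and *run factors*
$$v\phi^{|B|-2}(\lambda^\circ)^{\max B-\min B}\prod_{t\in B}b.$$
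All bounds on $c_A$ below are read from this expansion.

### A.2 An information bound

**Lemma 7.** *Suppose that $c_A(U)$ varies over $\mathcal U$ by at most $\Delta_{jk}$ whenever $A$ has $j$ visible and $k$ masked times.*

*(i) The mutual information satisfies $I(U;Y)\le Cn\sum_{j,k}C^{j+k}\Delta_{jk}^2$.*

*(ii) Suppose also that $E|a+b\xi_t|\le\beta\le\alpha$ for each family and each $U$, that $\alpha$ is below a small constant, and that the masked family has order $D\le\beta^{-2/\underline s}$. With $\varrho=1\wedge(n\beta^2/D)$,*
$$I(U;Y)\le Cn\sum_{j,k}C^{j+k}\Delta_{jk}^2\,\varrho^{\,k\wedge3}+C\alpha^2\log|\mathcal U|.$$

*Proof.* Summing a negative binomial series gives
$$E\Big[(1-\alpha)^{-\ell}\binom\ell m\Big]\le C6^m.\tag{5}$$
For (i), reveal $\omega$. By (4) and Parseval's identity, the $\chi^2$ divergence between two hypotheses on a block is at most $(1-\alpha)^{-\ell}$ times the sum of $\Delta_{jk}^2$ over its subsets. Now add the Kullback–Leibler divergences over the blocks and use (5).

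For (ii), we may assume $n\beta^2\le D$. We have $|c_A|\le\bar c_A:=\beta\alpha^{|A|-1}$. Put $\Delta_A=\Delta_{jk}\wedge2\bar c_A$, with $\Delta_A=0$ if $A$ contains a time outside the cells, and fix $u_0\in\mathcal U$.

*Step 1: a more informative channel.* Replace the signs of a block by at most one *edge* $A$ carrying one sign. The edge and its type are revealed.

- With probability $4(1-\alpha)^{-\ell}\bar c_A^2$, output a *neutral* edge $A$, whose sign has mean $c_A(u_0)\omega_A/\bar c_A$.
- With probability $4(1-\alpha)^{-\ell}\Delta_A^2$, output an *active* edge $A$, whose sign has mean $(c_A(U)-c_A(u_0))\omega_A/\Delta_A$.

If these probabilities sum to more than one, call the block *long* and output $(U,\omega)$ instead.

For any joint law of $(U,\omega)$, the original signs $S$ of the block satisfy
$$I(U;S)\le E\chi^2(P_{S|U}\|P_S)\le(1-\alpha)^{-\ell}\sum_A\operatorname{Var}E[c_A(U)\omega_A\mid U].$$
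By Pinsker's inequality, any sign $S'$ satisfies $I(U;S')\ge\frac12\operatorname{Var}E[S'\mid U]$. Since $\operatorname{Var}(x+y)\le2\operatorname{Var}x+2\operatorname{Var}y$, the new output carries at least as much information about $U$ as $S$ does.

This holds for every joint law, so it holds conditionally on all lengths, all cells and the outputs of the other blocks. By the chain rule, we can replace the blocks one at a time without decreasing the total information.

*Step 2: long blocks.* The edge probabilities sum to at most $20\beta^2\ell e^{3\alpha\ell}$. For small $\alpha$, Markov's inequality with exponent $2+1/\underline s$ shows that a block is long with probability at most $C\beta^{4+2/\underline s}$. As $n\le\beta^{-2-2/\underline s}$, the event that some block is long contributes at most $C\beta^2\log|\mathcal U|$.

*Step 3: counting.* Condition on all lengths, cells and edges, which are independent of $(U,\omega)$, and suppose no block is long. Call a masked cell *private* if it is occupied by exactly one time among all the edges. The sign of an edge with a private cell is uniform and independent of $U$ and of all other signs. The neutral signs are jointly independent of $U$. So the information is at most $\log2$ times the number of active edges without a private cell.

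The choice of edges does not depend on which masked cell each masked time occupies. Fix an active edge with $k$ masked times, and let $N$ be the total size of the edges in the other blocks. The edge has no private cell with probability at most
$$E(N/D)^{k\wedge3}+\mathbf 1\{k\ge2\}k^2/D.$$
By (5), $N$ is a sum of independent variables whose first three moments are at most $C\beta^2$. The last display is therefore at most $C\varrho^{k\wedge3}+C\mathbf 1\{k\ge2\}k^2/D$.

Sum over active edges using (5). The first term gives the stated series. Since $\Delta_A\le2\bar c_A$, the second gives at most $Cn\beta^2\alpha^2/D\le C\alpha^2$. ∎

### A.3 Proof of Theorem 2: the densities

We show that $\mathcal R_0\ge cr^2$ whenever one of (D1)–(D3) fails at $r\le1$. Take $\lambda=\epsilon$.

The masked family, when present, has order $c\zeta^{-1/s_1}$, with $b\asymp\zeta$ large enough and $a=-\pi_1b$. It provides the separation and does not appear in $f_0$. When $r\le\zeta$, Lemma 7(ii) applies with $\alpha=\beta=C\zeta$, and $\varrho\zeta^2\asymp\tilde\zeta^2$.

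**Failure of (D1) or (D2).** Let $\pi_0=2\delta$, use both families, and let $U$ be the vector of the $k_0$ visible signs. The visible family has $b=c'r$ with $c'$ small. Note that $\Delta_{0k}=0$.

If (D1) fails, give the visible family order $r^{-1/s_0}$ and $a=\pi_0b$. Every term of $c_A$ with $j\ge1$ contains a visible $a$ or a run factor. Hence $\Delta_{jk}\le\delta(Cc'r)^j(C\zeta)^k$, and $I\le Cc'^2n\delta^2r^2\le k_0/50$.

If (D2) fails, give it order $D(r)$ and $a=0$. Every visible time must now lie in a run, so
$$\Delta_{jk}\le\delta\epsilon(Cc'r)^j(C\zeta)^k\mathbf 1\{j+k\ge2\}.$$
Use part (i) of the lemma if $r\ge\zeta$, and part (ii) otherwise. This gives
$$I\le Cc'^2n\delta^2\epsilon^2r^2(r\vee\tilde\zeta)^2+C\zeta^2k_0\le k_0/50.$$

In both cases, an estimate within $cr$ of $f_0$ determines $U$ up to Hamming distance $k_0/4$. Two Hamming balls of that radius have uniform mass at most $2e^{-k_0/8}$. By Fano's inequality, one of two outputs is that accurate with probability at most $(I+\log2)/(k_0/8-\log2)$. This is below $1/2$, because $k_0\ge100$.

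**Failure of (D3).** Multiply $r$ by a small constant. Then $r\le\zeta_0$ and $n\delta^2\epsilon^4r^6\le c'$, and either $n\delta^2\epsilon^4r^2\zeta^4\le c'$ or $n\delta^2\epsilon^2r^2\tilde\zeta^2\le c'$. Here $c'$ is as small as we wish.

Let $U\in\{0,1,2\}$ and $\pi_0=2\delta(1+\vartheta U/4)$, where $\vartheta\le1$. Take a visible family of order one with fixed signs and $a=0$. As in [2, 3], vary $b$ so that $vb^2$ does not depend on $U$. The coefficient of $f_0$ is $(vb^2\pi_1/\pi_0)^{1/2}$, so the three densities $f_0$ are at mutual distance at least $c\vartheta b$. Visible runs of size two have the same factor under each hypothesis. Hence
$$\Delta_{j0}\le\vartheta\delta\epsilon^2(Cb)^j\mathbf 1\{j\ge3\}.$$

If $n\delta^2\epsilon^4r^2(r\vee\zeta)^4\le c'$, take $b\asymp r\vee\zeta$, $\vartheta=r/(r\vee\zeta)$ and no masked family. Then $I\le Cc'$.

Otherwise $r<\zeta$ and $n\delta^2\epsilon^2r^2\tilde\zeta^2\le c'$. If $r\le\tilde\zeta$, then (D2) fails and we are done. If $r>\tilde\zeta$, take $b\asymp r$ and $\vartheta=1$, and add the masked family with its $a$ independent of $U$. For $k\ge1$ we have $\Delta_{jk}\le\delta\epsilon(Cr)^j(C\zeta)^k\mathbf 1\{j+k\ge2\}$. Therefore
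$$I\le Cn\delta^2\epsilon^2(\epsilon^2r^6+r^2\tilde\zeta^2+\tilde\zeta^4)+C\zeta^2\le C(c'+\zeta_0^2).$$

Two outputs can be close to at most two of the three densities. By Pinsker's inequality, they miss the true one with probability at least $1/3-\sqrt{I/2}\ge1/4$. ∎

### A.4 Proof of Theorem 2: the transition matrix

Assume $s_0\ge s_1$ and let $r<r_Q(Cn)$. In one of (Q1)–(Q5), the left side is at most $1/C$ times the right side. Set
$$(x,l,\vartheta)=(\delta,\epsilon_r,r/\epsilon_r)\ \text{ for (Q1), (Q2)},\qquad(x,l,\vartheta)=(\delta_r,\epsilon,r/\delta_r)\ \text{ for (Q3)–(Q5)}.$$
We use only a masked family, with $b\asymp\zeta$, and two hypotheses. The first has $\pi_1=2.5x$ and $\lambda=l$. The second will differ from it by at least $cr$ in $(\pi_*,\lambda)$, and hence in $Q$ modulo labels. It suffices to show that the two mixtures over $\omega$ are close in total variation, for example by showing that $I$ is small.

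**(Q1) or (Q3).** Take order $D=c\mathsf D(x)$ and $a=0$. In the second hypothesis, multiply $\pi_1$ and $\lambda$ by $1.1$.

Under either hypothesis, put $y=\langle d_\omega,d_{\omega'}\rangle$ for two sign vectors. The inner product of the corresponding densities of $(Y_1,\dots,Y_n)$ is $\sum_A(E\prod_{t\in A}\xi_t)^2y^{|A|}$. By (1) and the Cauchy–Schwarz inequality, it is at most
$$\prod_{B\subset\{1,\dots,n\},\,|B|\ge2}\big(1+(2|y|)^{|B|}v^2\lambda^{2(\max B-\min B)}\big)\le\exp(Cnv^2\lambda^2y^2).\tag{6}$$
For independent uniform $\omega,\omega'$, the variable $y$ is sub-Gaussian with variance proxy $C\zeta^4/D$. So each mixture has $\chi^2$ divergence $O(nx^2l^2\zeta^4/\mathsf D(x))$ from the uniform law, and this is small.

In the two remaining cases we apply Lemma 7(ii) with $\alpha\asymp\zeta$ and $\beta\asymp x\zeta$.

**(Q2) or (Q4).** Take order $c\mathsf D(0)$ and $a=-\pi_1b$, with the same $a$ under both hypotheses. In the second, multiply both $\pi_1/\pi_0$ and $\lambda$ by $1+\vartheta/10$.

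The quantity $v\lambda b^2=a^2\lambda\pi_0/\pi_1$ is unchanged. So only runs with $\max B-\min B\ge2$ distinguish the hypotheses, and $\Delta_{0k}\le\vartheta xl^2(C\zeta)^k\mathbf 1\{k\ge2\}$. Thus $I=O(n\vartheta^2x^2l^4\zeta_{x,0}^4+\zeta^2)$. The first term is the left side of the failing condition.

**(Q5).** Take order $c\mathsf D(r)$, and $a=-\pi_1b$ under the first hypothesis. In the second, multiply $\pi_1$ by $1+\vartheta/10$, and keep $a$, $\lambda$ and $vb^2$ fixed. The coefficient of $f_0$ becomes $O(r\zeta)$, which this order allows.

Only runs of size at least three change, so $\Delta_{0k}\le r\epsilon^2(C\zeta)^k\mathbf 1\{k\ge3\}$. Thus $I=O(nr^2\epsilon^4\zeta_{\delta_r,r}^6+\zeta^2)$, which is small. ∎

### A.5 Proof of Proposition 3

Let $\mathcal A$ be the event that some output is at distance at least $\zeta_0/4$ from the uniform density. Letting both emission densities tend to the uniform one, we see that $\mathcal A$ has probability $O(n^{-a})$ for i.i.d. uniform data.

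Now take one family of order one with coefficients $(0,C\zeta_0)$, and let $\pi_0=2\delta_n$ and $\lambda=1/2$. By (6), the likelihood ratio with respect to uniform data has second moment at most $n^{Cc_a^2}$. For small $c_a$, the Cauchy–Schwarz inequality gives $P(\mathcal A)\to0$ under this parameter too. But $\|f_0-1\|\ge\zeta_0/2$. ∎

## Appendix B. Proofs for the upper bounds

### B.1 Useful lemmas

The lemmas hold for any initial law. They therefore apply to each batch conditionally on the earlier ones. The letter $Z$ denotes a nonnegative random variable with $EZ^2\le C\sigma^2/\gamma$, and $\Delta=\max_k|\hat m_k-m_k|$.

**Lemma 8.** *Let $\|h\|,\|g\|\le1$.*

*(a) The variables $\Delta$, $(\hat\psi-\psi)(g)$ and $(\hat G-G)(g)$ have second moments at most $C\sigma^2/\gamma$. If $\|h\|_\infty\le n^{1/6}$, then $E\Delta^8\le C(\sigma^2/\gamma)^4$.*

*(b) $E\Delta^2\le C(\sigma+\eta m_2)^2$ and $E\|P_W(\hat G-G)\|^2\le C(\sigma^2\dim W+\eta^2\|P_WG\|^2)$.*

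*(c) There is a variable $\hat c$, not depending on $h$, with $P(|\hat c|<v|\lambda|/2)\le Ce^{-cn\gamma v^2\lambda^2}$. If $H\ge1\vee\|h\|_\infty$, then*
$$P\big(|\hat m_1-\hat cw^2|>C(\sqrt{x/n}+H^2x/n)\big)\le6e^{-x}.$$

*Proof.* First consider the average of a bounded function of the hidden triples. Up to bounded martingale differences, its deviation from the stationary mean is a bounded multiple of $n^{-1}\sum_t\xi_{t,1}$. We have
$$(1-\lambda^3)\sum_t\xi_{t,1}=\sum_t(\xi_{t+1,1}-\lambda^3\xi_{t,1})+\xi_{1,1}-\xi_{n+1,1}.$$
The summands on the right are martingale differences, bounded by one and with conditional variance at most $1-\lambda^3\asymp\gamma$. By Freedman's inequality and boundedness, for $x\ge1$ the average deviates by at most $C\sqrt{x/(n\gamma)}$ with probability at least $1-Ce^{-x}$. The same bound follows for the sample moments of the $\xi_{t,k}$.

Now condition on the chain. The means of $\hat\psi$, $\hat G$, $\hat m_2$ and $\hat m_3$ are
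$$\psi+\bar\xi d,\qquad\hat cwd,\qquad\hat c_2w^2,\qquad\hat c_3w^3 .$$
Here $\bar\xi,\hat c,\hat c_2,\hat c_3$ are the corresponding sample moments of the $\xi_{t,k}$, and they estimate $0,v\lambda,v\lambda^2,v\lambda^2\phi$.

Each statistic is a fixed linear combination of products of averages that use disjoint positions in the triple. Within a product, these averages are conditionally independent, with bounded means and variances at most $L^3/n$. So the conditional variances are at most $C\sigma^2$.

This proves the first claim of (a). Bernstein's inequality for the same averages gives the rest of (a), and also (c), which is trivial for $x>n$.

For (b), combine the same decomposition with $\sigma/\sqrt\gamma\le C(\sigma+\eta v\lambda^2)$. This inequality is clear for $\gamma\ge1/2$. Otherwise $\lambda\ge1/2$ and $v\ge\delta/(2\gamma)$. ∎

**Lemma 9.** *Let $Y_t$ be independent with densities at most $L$. Put $N(g)=\sum_t\omega_t(g(Y_t)-Eg(Y_t))$ and $\kappa=\sum_t\omega_t^2$. Then $EN(g)^2\le L\kappa\|g\|^2$ and*
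$$E\big(\|P_{2^m}N\|-2\sqrt{C_\Psi2^m\kappa}\big)_+^2\le C\kappa.$$
*Consequently, $\|P_D(\hat\psi-\psi)\|\le C\sigma\sqrt D+Z$.*

*Proof.* The first bound is immediate. Expand $\|P_{2^m}N\|^2$ as a double sum over observations. The diagonal is at most $4C_\Psi2^m\kappa$. The off-diagonal part has second moment at most $2L^22^m\kappa^2$, because the vector of basis functions at $Y_t$ has covariance at most $L$ times the identity. Now use $\sqrt{a+b}\le\sqrt a+|b|/(2\sqrt a)$. For the last claim, condition on the chain and write $\hat\psi-\psi=N+\bar\xi d$. ∎

**Lemma 10.** *For $r\le1$ and $D_0=r^{-1/s_0}$,*
$$\operatorname{dist}\big(f_0,\ V_{D(r)}+\mathbb RP_{D_0}\hat\psi\big)\le Cr+C\eta\sqrt{D_0}+Z/v.$$

*Proof.* This is clear if $D(r)=D_0$. Otherwise use $\pi_0^{-1}(P_{D_0}\hat\psi-\pi_1P_{D(r)}f_1)$. Its difference from $f_0$ is
$$(P_{D_0}f_0-f_0)+\pi_0^{-1}P_{D_0}(\hat\psi-\psi)+(\pi_1/\pi_0)(P_{D_0}-P_{D(r)})f_1 .$$
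Apply Lemma 9 and $D(r)^{-s_1}=\delta r$. ∎

**Lemma 11.** *There is a constant $C_1$ with the following property. If $\mathcal S:=nv^2\lambda^2z_W^4\ge C_1\bar D$, then $h(W,\bar D)$ satisfies*
$$P(|w|<z_W/2)\le Ce^{-c\sqrt{\mathcal S}}+Ce^{-cn\gamma v^2\lambda^2}.$$

*Proof.* Some point of the net has inner product at least $7z_W/8$ with $d$. Clipping a function of norm at most one at level $H$ changes it by at most $1/H$ in $L^1$, and so changes this inner product by at most $L/H$. For $H=(n/\bar D)^{1/4}$ and $C_1$ large, $L/H\le z_W/8$.

Apply Lemma 8(c) with $x=c\sqrt{\mathcal S\bar D}$, and take a union bound over the net. Outside an event of the stated probability, all candidates satisfy $|\hat m_1-\hat cw^2|\le|\hat c|z_W^2/8$. The maximiser then has $w^2\ge(9/16-1/4)z_W^2$. ∎

**Lemma 12.** *Let $g$ be the marginal function of $\Pi=P_{D'}-P_{D''}$. Let $\|\Pi f_0\|\le\tau$, and put $y=\|\Pi d\|$, $\mu=\langle\psi,g\rangle$ and $w_g=\langle d,g\rangle$. There is a variable $Z$ such that*
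$$\nu|\langle f_0,g\rangle|\le\tau(\sqrt{\nu|\mu|}+2Z),\tag{7}$$
*and such that, on the event $\pi_1y\ge5(\tau+Z)$,*
$$\nu\mu\ge\tfrac25\pi_1^2y^2,\qquad\frac\mu{\pi_1}\wedge|w_g|\ge cy\min\Big(1,\pi_1y\sqrt{\frac n{D'}}\Big),\qquad|\langle f_0,g\rangle|\le\frac{C\tau|w_g|}y.$$

*Proof.* Let $\beta=\|\Pi\psi\|$. Since $\nu\langle f,g\rangle=\hat\psi(\Pi f)$, Lemmas 8 and 9 provide $Z$ with
$$|\nu\mu-\beta^2|\le\beta Z,\qquad\nu|\langle f_0,g\rangle|\le\tau(\beta+Z),\qquad\nu\le\beta+C\sigma\sqrt{D'}+Z.$$
The first inequality gives $\beta\le\sqrt{\nu|\mu|}+Z$, and (7) follows.

As $\pi_1d=f_0-\psi$, we have $|\beta-\pi_1y|\le\tau$. On the stated event, $\beta\ge\frac45\pi_1y\ge4(\tau+Z)$. Hence $\nu\mu\ge\frac34\beta^2$ and $\nu|\langle f_0,g\rangle|\le\frac54\tau\beta\le\frac5{16}\beta^2$, so that $\nu\pi_1|w_g|\ge\frac7{16}\beta^2$. The claims follow. ∎

**Lemma 13.** *(a) If $\Delta\le L$, then $|\hat u-u|\le C\Delta$.*

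*(b) If $w\ne0$ and $\Delta\le m_2/4$, match $\hat t_\pm$ to $t_0,t_1$ according to the sign of $w$. Then $|\hat t_i-t_i||m_1|\le C\Delta/m_2$.*

*(c) If $w\ne0$ and $\Delta\le cu$, then $|\tilde\pi/\pi_*-1|\le C\Delta/u$.*

*Proof.* The number $u$ is the Euclidean norm of $(m_3,2m_1\sqrt{m_2})$. The error in $m_1\sqrt{m_2}$ is at most $\Delta\sqrt{|\hat m_2|}+\sqrt v|w|\Delta$, which gives (a). Parts (b) and (c) follow from (2), since $|m_3|\le u\le Cm_2\le C|m_1|$. ∎

### B.2 Proof of Theorem 4

**The separating function.** The space in Lemma 10, built from either of the first two batches, lies in some $W_m$ with $2^m\le CD(r)$. Indeed $D(r)\ge r^{-1/\bar s}$, so the level of $V_{D_0}$ is $O(m)$. It is therefore at most $m^2$ after increasing $m$ by a constant.

Apply this to both densities with $r=c\zeta$. Since $n\ge Kn_*$, we obtain a deterministic $m$ with $2^m\le C\mathsf D(\delta)$ such that each of the two batches gives $\operatorname{dist}(d,W_m)\le z/4+Z/v$. Both must fail for $z_{W_m}<z/2$ to occur, so this event has probability at most $C(n\gamma v^2z^2)^{-2}$.

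Let $\mathcal S'=nv^2\lambda^2z^4\ge cK2^m$. Lemma 11 gives $|\langle d,h_m\rangle|\ge z/4$ outside its exceptional event.

On batch 4, apply Lemma 8(c) to each $h_j$ with $x+j$ in place of $x$. Since $\sup_j(Cj-j^2)<\infty$, with probability at least $1-Ce^{-x}$ the selected function $h'$ satisfies
$$|\hat c|\langle d,h'\rangle^2\ge|\hat c|\langle d,h_m\rangle^2-C(m^2+x)\sigma.$$
Take $x=c\sqrt{\mathcal S'}$, and note that $m^2\le C\sqrt{\mathcal S'/K}$. When $|\hat c|\ge v|\lambda|/2$, this yields $|\langle d,h'\rangle|\ge z/8$. The last clipping costs at most $Ln^{-1/6}\le z/16$. Altogether,
$$P(|w|<z/16)\le C(n\gamma v^2\lambda^2z^4)^{-2}.\tag{8}$$

**The transition matrix.** The loss is bounded, so by (8) we may condition on $|w|\ge z/16$. Then $|\hat\lambda-\lambda|\le4\Delta/|m_1|$, whose second moment is at most $C/(n\delta^2\epsilon^2\zeta^4)$.

Let $e=\Delta/u$, and note that $n\gamma^2u^2\ge cK$. If $e\le c$, then $\hat u\ge\sigma$ and $|\hat\pi-\pi_*|\le C\pi_*e$ by Lemma 13. If $e>c$, we use $m_1^2m_2=vu^2$ to get
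$$|\hat\pi-\pi_*|\le\pi_*+2n\hat m_1^2|\hat m_2|\le C\pi_*nu^2e^4.$$
Lemma 8(a) now gives
$$\gamma^2E(\hat\pi-\pi_*)^2\le\frac{C\pi_*^2}{nu^2}\Big(\gamma+\frac1{n\gamma^2u^2}\Big)\le\frac C{n\epsilon^4\zeta^6}.$$
Conclude by (3).

**The densities.** By symmetry we treat $f_0$, with the matching of Lemma 13(b). Let $r=r_0(n)\le\zeta$, $\mathcal T=n\gamma v^2\lambda^4z^4$ and $\kappa_*=1/(n\delta^2\epsilon^2\zeta^2)$. Conditions (D2) and (D3) give
$$\kappa_*D(r)\le r^2,\qquad\kappa_*^{2\bar s/(2\bar s+1)}\le r^2,\qquad(\gamma\mathcal T)^{-1}\le Cr^2 .$$

The loss never exceeds $2T^2+2L$, and $E[T^2\mid h]\le C\mathcal T/\gamma$. By (8), the event $|w|<z/16$ therefore contributes at most $C/(\gamma\mathcal T)$. On its complement, the event $\Delta>m_2/4$ contributes at most $CnE\Delta^4/m_2^2\le C/(\gamma\mathcal T)$.

From now on, expectations are restricted to the remaining event. There $T\ge\sqrt L$, so the final projection cannot increase the error. Lemma 13(b) gives $E\hat t_0^2\le C/(v\lambda z)^2$. Hence
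$$E\kappa\le C\,E(1+\hat t_0^2)/(n\gamma)\le C\kappa_*.$$

Condition on the first five batches, the hidden chain and the $Y_{t,1}$ of batch 6. The weights $\omega_t$ are then fixed and sum to one. Write $\tilde f=\bar f+N$, where $\bar f$ is the conditional mean.

The function $\bar f-\psi-\hat t_0G$ is a multiple of $d$. Jensen's inequality and Lemma 8(a), with $g=d/z$, bound its mean square norm by $C\kappa_*$. Also $\|(\hat t_0-t_0)G\|\le C\Delta/m_2$. Therefore $E\|\bar f-f_0\|^2\le Cr^2$.

Let $p_m=4\sqrt{C_\Psi2^m\kappa}$, and let $\Omega=\max_m(\|P_{W_m}N\|-p_m/2)_+$ over the admissible $m$. The space $W_m$ adds $O(m^2)$ dimensions to $V_{2^m}$. By Lemma 9, the conditional second moment of $\Omega$ is at most
$$C\kappa(1+\log_+(1/\kappa))^3\le C\big(\kappa+\kappa^{2\bar s/(2\bar s+1)}\big).$$
So $E\Omega^2\le Cr^2$.

Compare the selected index $j$ with an admissible $m$, and put $b_m=\operatorname{dist}(\bar f,W_m)$. If $j<m$, then $\|(P_{W_m}-P_{W_j})\tilde f\|\le p_m$. If $j\ge m$, then $p_j^2-p_m^2\le(b_m+p_j/2+\Omega)^2$, so $p_j\le2(p_m+b_m+\Omega)$. In both cases,
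$$\|P_{W_j}\tilde f-f_0\|\le C\big(\|\bar f-f_0\|+\operatorname{dist}(f_0,W_m)+\sqrt{2^m\kappa}+\Omega\big).$$
This also holds when $2^m\kappa>1$, by the case $m=J$.

Choose $m$ with $2^m\le CD(r)$ so that $W_m$ contains the space of Lemma 10. By (D1) and the bounds above, every term on the right has second moment at most $Cr^2$. ∎

### B.3 Proof of Theorem 5

We may assume $r<1/6$. Then (Q1)–(Q5) hold with their right sides multiplied by $K$. In particular, $\eta\le r$ and $\sigma\le r\zeta$. For $C_2$ large,
$$\|d-P_{C_2\mathsf D(0)}d\|\le\zeta/4,\qquad\|\Pi_{x,y}f_0\|\le x\zeta/100 .$$
The second bound holds because $\Pi_{x,y}\ne0$ forces $\mathsf D(x)=(x\zeta)^{-1/s_0}$.

**The eigenvalue.** Any test function with $|\hat m_1|\ge\sigma/r$ satisfies
$$|\tilde\lambda-\lambda|\le\min(2,2\Delta/|\hat m_1|)\le C\Delta/(\sigma/r+|m_1|).$$
By Lemma 8(b), this has second moment at most $Cr^2$. It remains to show that, when $|\lambda|\ge r$, some test function qualifies with probability at least $1-Cr^2$.

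Either $P_{C_2\mathsf D(\delta)}d$ or $\Pi_{\delta,0}d$ has norm at least $z/4$. In the first case, (Q1) and (Q2) give $\mathcal S\ge cK(\mathsf D(\delta)\vee r^{-2})$, and Lemma 11 applies. In the second, the event in Lemma 12 fails with probability at most $C/(n\delta^2\zeta^2)\le Cr^2$.

So, outside an event of probability $Cr^2$, one test function has $|w|\ge c\zeta_{\delta,0}$. By (Q2), it has $|m_1|\ge2\sigma/r$. By Lemma 8(b), it fails to qualify with probability at most $Cr^2$.

**The invariant law: accuracy.** We claim that each of the three pairs admits $e\in[0,1]$ such that
$$\hat\kappa e\le rZ/\sigma,\qquad\text{and}\qquad|\tilde\pi/\pi_*-1|\le Ce\ \text{ if }e\le c.\tag{9}$$
For the first two pairs, take $e=1\wedge(\Delta/(1\wedge\hat u))$ and use Lemma 13(a) and (c).

For the third, let $\Delta'=\Delta\vee|\hat\mu-\mu|$ and
$$e=1\wedge\big(\Delta'/\hat M+|\langle f_0,g\rangle|/|\hat\mu|\big).$$
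We have $\mu=\langle f_0,g\rangle-\pi_1w$ and $\pi_0/\pi_1=m_1^2/(m_2\pi_1^2w^2)$. So for small $e$, the ratio $\hat o$ estimates $\pi_0/\pi_1$ with relative error at most $Ce$. This gives the second part of (9).

The first part is clear if $\Delta'\ge\hat M$. Otherwise $|\mu|\le2|\hat\mu|$, and (7) with $\tau=r\zeta/100$ gives
$$1\wedge\frac{|\langle f_0,g\rangle|}{|\hat\mu|}\le\frac{C(\tau+Z)}{\sqrt{\nu|\hat\mu|}}.$$
Thus $\hat\kappa e\le r\Delta'/\sigma+C(r+Z/\zeta)$. As $\sigma\le r\zeta$, this proves (9).

Consider separately the cases $e\le c$ and $e>c$ in (9). This shows that always $\tilde\pi\wedge\hat\kappa\le\pi_*+CrZ/\sigma$, and that $\tilde\pi\wedge\hat\kappa\ge\pi_*-CrZ/\sigma$ whenever $\hat\kappa\ge\pi_*$. Hence
$$\gamma^2E(\hat\pi-\pi_*)^2\le Cr^2+\gamma^2\pi_*^2\,P(\text{all three caps are below }\pi_*).$$

**The invariant law: the caps.** We may assume $\pi_*\ge r$, so that $\pi_*\ge\delta_r/2$. We may also discard events of probability at most $Cr^2/(\gamma\pi_*^2)$. One of
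$$P_{C_2\mathsf D(\delta_r)}d,\qquad\Pi_{\delta_r,r}d,\qquad\Pi_{r,0}d$$
has norm at least $z/4$.

In the first case, (Q3) and (Q5) give $\mathcal S\ge cK(\mathsf D(\delta_r)\vee\pi_*^2/r^2)$. So Lemma 11 applies, and its exceptional event can be discarded. In the other two cases, the event in Lemma 12 fails only if $Z\ge c\pi_*\zeta$, and this too can be discarded.

In the first two cases we obtain $|w|\ge c\zeta_{\delta_r,r}$, and (Q5) gives $u\ge2\pi_*\sigma/r$. By Lemmas 8(a) and 13(a), we may discard $\{\hat u<u/2\}$. Then $\hat\kappa\ge\pi_*$.

In the third case, $|w|\wedge(\mu/\pi_1)\ge c\zeta_{\delta_r,0}$ and $\nu\mu\ge\pi_*^2\zeta^2/40$. By (Q4), each of $|m_1|,m_2,\mu$ is at least $2\pi_*\sigma/r$. Discarding $\{\Delta'>\pi_*\sigma/r\}$, we again get $\hat\kappa\ge\pi_*$. Conclude by (3). ∎

### B.4 Proof of Theorem 6

We may assume $r\le1$. Then (D1)–(D3) hold with their right sides multiplied by $K$. In particular,
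$$\eta\le r,\qquad D\sigma^2/\gamma\le r^2,\qquad\sigma\sqrt D\le\delta\epsilon r(r\vee\tilde\zeta).$$
Let $\Lambda=\|P_WG\|=v|\lambda w|z_W$, so that $|t_i|\Lambda=\pi_{1-i}z_W$. By Lemma 8, conditionally on the first three batches,
$$E\|F(t)-f_i\|^2\le C\{\operatorname{dist}(f_i,W)^2+r^2+t^2D\sigma^2+(t-t_i)^2\Lambda^2\}.\tag{10}$$
For $t=0$ the last term is $\pi_{1-i}^2z_W^2$, and this form is valid even if $w=0$.

The loss is bounded, so we may discard events of probability at most $Cr^2$. By Lemmas 11 and 8(b), and since $D\ge r^{-1/\bar s}$ and $n\delta^2\epsilon^2\ge r^{-2}$, we discard
$$\{\mathcal S\ge C_1\bar D,\ |w|<z_W/2\}\qquad\text{and}\qquad\{\Delta>(\sigma/r+m_2)/10\}.$$

**On the event $\mathcal F$.** Here $m_2\ge\frac9{11}\sigma/r$ and $\Delta\le m_2/4$, so $nm_1^2\ge C_1\bar D$. Also $|w|\ge z_W/2$. Otherwise we would have $\mathcal S\ge nm_1^2$, and we would be in the first discarded event.

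Thus $\Lambda+\sigma\sqrt D\le C|m_1|$. By Lemma 13(b), $|\hat t_i-t_i||m_1|\le C\Delta/(\sigma/r+m_2)$, which has second moment at most $Cr^2$. Apart from $\operatorname{dist}(f_i,W)$, the only term of (10) left to control is
$$|t_i|\sigma\sqrt D\le C\pi_{1-i}\min\{|w|,\ r(r\vee\tilde\zeta)/|w|\}.\tag{11}$$

**A sufficient condition for $\mathcal F$.** Consider the inequalities
$$\text{(a) }z_W^2\ge c\,r(r\vee\tilde\zeta),\qquad\text{(b) }n\delta^2\epsilon^4r^2z_W^4\ge K/256.\tag{12}$$
For $K$ large, (a) and (D2) give $\mathcal S\ge256C_1\bar D$. Hence $|w|\ge z_W/2$ and $nm_1^2\ge16C_1\bar D$. If (b) also holds, then $m_2\ge2\sigma/r$, and $\mathcal F$ occurs.

**The case $s_0\le s_1$.** Let $e=r+\operatorname{dist}(f_0,W)+\operatorname{dist}(f_1,W)$. Lemma 10 and $D\ge r^{-1/s_1}$ give $Ee^2\le Cr^2$.

If $z\ge2e$, then $z_W\ge z/2\ge(r\vee\zeta)/2$. Using (D3), both parts of (12) hold. So $\mathcal F$ occurs, and (11) is at most $Cr$ for both $i$.

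If $z<2e$, then (11) is at most $Ce$ on $\mathcal F$. Off $\mathcal F$, (10) bounds the mean square distance from $F(0)$ to either density by $Ce^2$. This proves the bound on $\mathcal R_{01}$, and hence on $\mathcal R_0$.

**The case $s_0>s_1$.** Now $D=D_0$ and $\|f_0-P_Df_0\|\le\tau:=Cr$. Let $Z$ be as in Lemma 12, so that $EZ^2\le Cr^2$. If $\pi_1z\le10(\tau+Z)$, then (11) on $\mathcal F$, and (10) for $F(0)$ off $\mathcal F$, give the result.

Otherwise $\|d-P_{D'}d\|\le z/4$ for $C_2$ large. So either $z_W\ge z/4$, or $\|\Pi d\|\ge z/2$. In the latter case, Lemma 12 gives
$$|w_g|\ge c\pi_1\tilde\zeta,\qquad|\langle f_0,g\rangle|\le Cr|w_g|/z.\tag{13}$$
Either way, $z_W\ge c\pi_1\tilde\zeta$. On $\mathcal F$ it follows that (11), for $i=0$, is at most $Cr$. To see this, use its first term if $|w|\le r$ and its second term otherwise.

Off $\mathcal F$, the output $F(0)$ suffices if $\pi_1z_W\le r$, so suppose $\pi_1z_W>r$. Then (12a) holds, which gives $|w|\ge z_W/2$ and $\sigma\sqrt D\le C\Lambda$. Inequality (11) remains valid and gives $|t_0|\sigma\sqrt D\le Cr$.

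Since $\mathcal F$ fails, so does (12b). As $z_W>r$, we have $n\delta^2\epsilon^4r^6<K$, and (D3) forces
$$n\delta^2\epsilon^4r^2\zeta^4\ge K,\qquad n\delta^2\epsilon^2r^2\tilde\zeta^2\ge K.\tag{14}$$
The first inequality and the failure of (12b) give $z_W<\zeta/4$. Hence (13) holds.

Let $\Gamma=\langle G,g\rangle=v\lambda ww_g$, so that $t_0=\pi_1w_g/\Gamma$. With the statistics of batch 3, define
$$e_1=\frac{|\hat\psi(g)+\pi_1w_g|}{\pi_1|w_g|},\qquad e_2=\frac{|\hat G(g)-\Gamma|}{|\Gamma|}.$$
If $e_2\le1/2$, then $|\hat t_a-t_0|\Lambda\le2\pi_1z_W(e_1+e_2)$. If $e_2>1/2$, the same bound holds with $0$ in place of $\hat t_a$. By (10), it therefore suffices to bound the second moment of $\pi_1z_W(e_1+e_2)$. From (13),
$$\pi_1z_W(e_1+e_2)\le Cr+C\,\frac{|(\hat\psi-\psi)(g)|+|(\hat G-G)(g)|}{v\epsilon\tilde\zeta}.$$
By Lemma 8(a) and (14), the second moment is at most $Cr^2+C/(n\delta^2\epsilon^2\tilde\zeta^2)\le Cr^2$. ∎

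## References

1. E. Abbe and E. Boix-Adserà. An information-percolation bound for spin synchronization on general graphs. arXiv:1806.03227.
2. K. Abraham, E. Gassiat and Z. Naulet. Fundamental limits for learning hidden Markov model parameters. *IEEE Trans. Inform. Theory*, 2023. arXiv:2106.12936.
3. K. Abraham, E. Gassiat and Z. Naulet. Frontiers to the learning of nonparametric hidden Markov models. *J. Mach. Learn. Res.* 26(155):1–75, 2025. arXiv:2306.16293.
4. G. Alexandrovich, H. Holzmann and A. Leister. Nonparametric identification and maximum likelihood estimation for hidden Markov models. *Biometrika*, 2016.
5. S. Arora, R. Ge and A. Moitra. Learning topic models: going beyond SVD. *FOCS*, 2012.
6. F. Autin and C. Pouet. Tests on components of density mixtures. arXiv:0912.0786.
7. L. Birgé and P. Massart. From model selection to adaptive estimation. In *Festschrift for Lucien Le Cam*, Springer, 1997.
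8. Y. De Castro, E. Gassiat and C. Lacour. Minimax adaptive estimation of nonparametric hidden Markov models. *J. Mach. Learn. Res.* 17, 2016.
9. E. Gassiat, A. Cleynen and S. Robin. Inference in finite state space non parametric hidden Markov models and applications. *Stat. Comput.*, 2016.
10. E. Giné and R. Nickl. *Mathematical Foundations of Infinite-Dimensional Statistical Models*. Cambridge University Press, 2016.
11. P. Heinrich and J. Kahn. Strong identifiability and optimal minimax rates for finite mixture estimation. *Ann. Statist.*, 2018.
12. Yu. Ingster and I. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer, 2003.
13. I. Kaddouri and M. Ndaoud. Sharp and adaptive cluster recovery in slowly mixing Gaussian hidden Markov models. arXiv:2610.09123.
14. V. Karagulyan and M. Ndaoud. Adaptive mean estimation in the hidden Markov sub-Gaussian mixture model. arXiv:2406.12446.
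15. L. Lehéricy. State-by-state minimax adaptive estimation for nonparametric hidden Markov models. *J. Mach. Learn. Res.* 19, 2018.
16. T. Pham, D. Le, A. Rinaldo and N. Ho. The statistical geometry of latent recovery in hidden Markov models. arXiv:2611.00680.
17. Y. Polyanskiy and Y. Wu. Application of information-percolation method to reconstruction problems on graphs. arXiv:1806.04195.
18. Y. Zhang and N. Weinberger. Mean estimation in high-dimensional binary Markov Gaussian mixture models. arXiv:2206.02455.
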